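\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Strict threshold inequalities and critical behavior for percolation on planar Gabriel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bond and site percolation on the Gabriel graph (GG) of a planar Poisson process are treated rigorously. We prove that both thresholds lie strictly between those of the Delaunay triangulation and of the relative neighborhood graph, and that the bond threshold is strictly below the site threshold. In particular, the site threshold exceeds $1/2$. We also prove that the transition is sharp and continuous, that critical crossing probabilities are nondegenerate and self-averaging, and that finite-size estimates of the threshold converge at a polynomial rate.
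\end{abstract}

\maketitle

\section{Introduction}

This article concerns the critical point of percolation on Gabriel graphs. The nodes are the points of a Poisson process $\eta$ of unit intensity in the plane. In a proximity graph, two nodes $u,v$ are linked if an associated open \emph{test region} contains no node. For the Delaunay triangulation (DT), any disc with $u$ and $v$ on its boundary may serve. For the Gabriel graph (GG) it is the disc with diameter $uv$. For the relative neighborhood graph (RNG) it is the lune $\{z:\max(|z-u|,|z-v|)<|u-v|\}$. All three are plane graphs, and ${\rm RNG}\subset{\rm GG}\subset{\rm DT}$.

Bertin, Billiot and Drouilhet \cite{BBD} proved that the GG has a nontrivial threshold, and Ref.~\cite{BCF} did the same for the RNG. Norrenbrock \cite{N} estimated $p_{c,\rm bond}=0.5167(6)$ and $p_{c,\rm site}=0.6348(8)$ for the GG by finite-size scaling, and found exponents compatible with ordinary planar percolation. He compared these values with those for the DT \cite{BZ,BR} and the RNG \cite{M} through the containment principle $p_c^{\rm DT}\le p_c^{\rm GG}\le p_c^{\rm RNG}$. Containment does not exclude equality. Moreover, a scaling analysis presupposes a continuous transition whose crossing probabilities stay nondegenerate at $p_c$ and change within a polynomially small window. Here we prove the strict inequalities and these properties of the transition. To our knowledge, neither had been proved for the GG.

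Much is known for site percolation on the DT, that is, Voronoi percolation. Its threshold is $1/2$ \cite{BR}. Box-crossing estimates \cite{T}, self-averaging \cite{AGMT} and a polynomial window \cite{AB} have been established, and a recent preprint proves Cardy's formula \cite{OAI}. That model obeys the FKG inequality after averaging over the nodes. No such inequality is available for the GG, where even the insertion of an occupied node can destroy a connection. The general results of Refs.~\cite{KST,Ba} assume FKG, and the sharpness theorem of Ref.~\cite{HM} concerns short-range models on $\mathbb Z^d$. Strict inequalities are usually proved by the enhancement method \cite{AG,GS}, which has been carried over to the Gilbert graph \cite{FPR} and to a Cox model on the DT \cite{CCH}. The difficulty here is that pivotal nodes might be concentrated in rare regions with large holes or nearly degenerate geometry.

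One estimate, Lemma~\ref{lem:dec}, deals with both obstacles. It bounds the effect of changing the nodes locally by the influences of the occupation variables. Section~\ref{sect:con} provides the geometric construction behind it. The theorems are stated and proved in Sect.~\ref{sect:res}, and Sect.~\ref{sect:sum} is a summary.

\section{Construction of circuits in Gabriel graphs}
\label{sect:con}

Write $\Lambda_r(x)=x+[-r,r]^2$ and $\Lambda_r=\Lambda_r(0)$. The \emph{cell} of $x\in\mathbb Z^2$ is $x+[0,1)^2$. Positive constants $c,C$ may change from line to line. We discard the null event that the nodes are not in general position, among themselves or relative to the integer grid.

\textit{Locality.} Call $\eta$ \emph{$\rho$-dense near} a set $W$ if every open disc of radius $\rho$ centered within distance $2\rho$ of $W$ contains a node. This fails with probability at most
\[
C(1+\operatorname{diam}W/\rho)^2e^{-c\rho^2}.
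\]
Every test region is convex, contains a disc of some radius $\rho'$, and lies in the concentric disc of radius $2\rho'$. Suppose that its closure contains a point $y\in W$ and that $\rho'\ge\rho$. Shrinking the inner disc towards $y$ then produces a disc as above inside the region.

Hence, if $\eta$ is $\rho$-dense near $W$, every empty test region whose closure meets $W$ has diameter less than $4\rho$. The edges meeting $W$ are then determined by the nodes within distance $4\rho$ of $W$. We call this \emph{locality}. Together with planarity, it shows that the mean number of Delaunay edges meeting a cell is finite.

\textit{Shields.} Let $R$ be a large power of ten and $n(R)=\lceil R\ln R\rceil$. The next lemma provides circuits that can be opened or closed at a cost $e^{Cn(R)}$, outside an event of much smaller probability. It uses paths that minimize the sum of squared edge lengths, as in Euclidean first-passage percolation \cite{HN}.

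\begin{lemma}\label{lem:shield}
There are events $\mathcal S(x,R)$, depending only on the nodes in $\Lambda_{9R}(x)\setminus\Lambda_R(x)$, on which the following hold.
\begin{enumerate}
\item[(a)] In each of the three graphs, the edges not contained in $\Lambda_{2R}(x)$ are unaffected by any change of the nodes in $\Lambda_R(x)$.
\item[(b)] A cycle $\gamma$ of the GG with at most $n(R)$ edges surrounds $\Lambda_{3R}(x)$ inside $\Lambda_{8R}(x)$.
\item[(c)] A contour $\kappa=\partial\Lambda_h(x)$ with $5R\le h\le6R$ meets at most $n(R)$ Delaunay edges, all contained in $\Lambda_{8R}(x)$.
\end{enumerate}
Both $\gamma$ and $\kappa$ are determined by the nodes in the annulus. For every $M$ we have $\PP(\mathcal S(x,R)^c)\le e^{-Mn(R)}$ once $R$ is large enough.
\end{lemma}

\begin{proof}
Take $x=0$, $\rho=R^{1/10}$ and $n=n(R)$, and let $\eta_0$ be the set of nodes in the annulus. For an integer $h\in[5R,6R]$, list the lattice points of $\partial\Lambda_h$ cyclically as $y_1,\dots,y_{8h}$. Let $q_i$ be the node nearest to $y_i$. Let $X_i$ be $|q_i-y_i|^2$ plus the number of Delaunay edges meeting $[y_i,y_{i+1}]$. Then $\EE X_i\le C_0$ for a constant $C_0$.

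Call the contour \emph{usable} if $\eta$ is $\rho$-dense near it and $\sum_iX_i\le8h(C_0+1)$. In that case, for a constant $C_1$,
\[
|q_i-q_{i+1}|\le3\rho,\qquad\sum_i|q_i-q_{i+1}|^2\le C_1R .
\]
Define $\mathcal S(0,R)$ by three conditions:
\begin{enumerate}
\item[(1)] $\eta$ is $R/10$-dense near $\partial\Lambda_{2R}$;
\item[(2)] some contour is usable;
\item[(3)] there are no distinct $z_0,\dots,z_n\in\eta_0$ with $\sum_j|z_j-z_{j-1}|^2\le C_1R$.
\end{enumerate}

Condition (1) fails with probability at most $Ce^{-cR^2}$. By the Mecke formula \cite{LP} and the formula for the volume of a ball in $\mathbb R^{2n}$, condition (3) fails with probability at most
\[
(18R)^2\,(\pi C_1R)^n/n!\le e^{-n(\ln\ln R-C)} .
\]

For (2), set $X_i'=X_i$ if $\eta$ is $\rho$-dense near $[y_i,y_{i+1}]$ and has at most $\rho^3$ nodes within distance $4\rho$ of this segment. Otherwise set $X_i'=0$. The second case occurs for some $i$ with probability at most $CRe^{-c\rho^2}$. By planarity $X_i'\le4\rho^3$, and by locality the $X_i'$ split into $O(\rho)$ classes of independent variables. H\"older's inequality and Hoeffding's lemma give
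\[
\PP\Big(\sum_iX_i'>8h(C_0+1)\Big)\le e^{-cR/\rho^7}.
\]
So a given contour is unusable with probability at most $e^{-c\rho^2}$. Contours $\lceil10\rho\rceil$ apart are independent, and thus (2) fails with probability at most $e^{-cR\rho}$. The probability bound follows.

By (1), no empty test region can reach both $\Lambda_R$ and the complement of $\Lambda_{2R}$, whatever the nodes in $\Lambda_R$ are. This gives (a). A usable contour gives (c).

For (b), join $q_i$ to $q_{i+1}$ by a sequence of distinct points of $\eta_0$ that minimizes the sum of squared steps. A point $z$ in the disc with diameter $uv$ satisfies $|u-z|^2+|z-v|^2<|u-v|^2$, so every step is a Gabriel edge of $\eta_0$. By (3) there are fewer than $n$ steps. By Cauchy--Schwarz their total length is at most $3\rho\sqrt n<R$. The steps therefore stay in $\Lambda_{8R}\setminus\Lambda_{3R}$ and are Gabriel edges of $\eta$.

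Concatenation gives a closed walk that winds once around the origin and has sum of squared steps at most $C_1R$. It contains a simple cycle of nonzero winding number. By (3), this cycle has at most $n$ edges.
\end{proof}

\section{Results}
\label{sect:res}

In bond percolation an edge is \emph{open} if it is occupied. In site percolation it is open if both endpoints are occupied. Let $\mathcal O\subset\mathbb R^2$ be the union of the open edges. Paths in $\mathcal O$ are called \emph{occupied} and paths in its complement \emph{vacant}. We refer to these as the two \emph{colors}, and $\bar\sigma$ is the color opposite to $\sigma$.

The law $\PP$ includes the average over $\eta$, while $\PP^\eta$ is the law for a given instance. Let $f_p^\sigma(l,h)$ be the probability of a left-right crossing of $[0,l]\times[0,h]$ in color $\sigma$. Planarity and symmetry give
\begin{equation}\label{eq:dual}
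f_p^\sigma(l,h)+f_p^{\bar\sigma}(h,l)=1 .
\end{equation}
Let $\pi_p^\sigma(L)$ be the probability of a $\sigma$-path from $\Lambda_1$ to $\partial\Lambda_L$. A missing superscript means ``occupied''. Put $\theta(p)=\lim_L\pi_p(L)$ and $p_c=\sup\{p:\theta(p)=0\}$. By ergodicity, $p_c$ is the threshold of almost every instance.

\begin{theorem}\label{thm:strict}
For bond percolation and for site percolation,
\[
p_c^{\rm DT}<p_c^{\rm GG}<p_c^{\rm RNG}.
\]
Moreover, $p_{c,\rm bond}^{\rm GG}<p_{c,\rm site}^{\rm GG}$.
\end{theorem}

Since $p_{c,\rm site}^{\rm DT}=1/2$ \cite{BR}, it follows that $p_{c,\rm site}^{\rm GG}>1/2$.

\begin{theorem}\label{thm:crit}
For bond or site percolation on the GG we have $0<p_c<1$, and there is $a>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For each $\rho>0$, $f_{p_c}(\rho L,L)$ stays bounded away from $0$ and $1$ as $L\to\infty$.
\item[(ii)] $\pi_{p_c}(L)\le CL^{-a}$, so $\theta(p_c)=0$. For $p>p_c$,
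\[
c(p-p_c)^{2/a}\le\theta(p)\le C(p-p_c)^{a/3}.
\]
\item[(iii)] $\pi_p^\sigma(L)\le C\exp(-cL|p-p_c|^{1/a})$, where $\sigma$ is occupied if $p<p_c$ and vacant if $p>p_c$.
\item[(iv)] For each $y\in(0,1)$, any solution $p_L$ of $f_p(L,L)=y$ satisfies $|p_L-p_c|\le C_yL^{-a}$.
\item[(v)] At $p_c$, the $\PP^\eta$-probability of crossing an $L\times L$ square has variance at most $CL^{-a}$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:crit} is written so that it also covers the DT. For Theorem~\ref{thm:strict} we need $0<p_c<1$ and (iii) on both graphs.

\subsection{Dependence on the instance}

We work in a slightly more general model on a graph $G'\in\{{\rm GG},{\rm DT}\}$. Independent $0$--$1$ variables $\omega_i$ are attached to the nodes, to the edges, or to both. Let $G$ be the next smaller graph in the chain ${\rm RNG}\subset{\rm GG}\subset{\rm DT}$. The edges of $G'\setminus G$ may each carry one further variable, called a \emph{switch}. An edge is open if all variables attached to it and to its endpoints equal $1$. Variables of the same kind have a common mean in $[\lambda,1-\lambda]$. Constants may depend on $\lambda>0$.

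A \emph{crossing event} states that a path of a given color joins two segments $S,T\subset\partial Q$ inside an axis-parallel rectangle $Q$. We require both sides of $Q$, and the distance from $S$ to $T$, to be at least $\operatorname{diam}Q/100$. The \emph{size} $\ell$ of the event is the smaller of the lengths of $S$ and $T$.

In this subsection $A$ is a crossing event or the complement of one. We put $g=\PP^\eta(A)$ and $I_i=\PP^\eta(\omega_i\text{ is pivotal for }A)$.

\begin{lemma}\label{lem:dec}
Let $r$ be a sufficiently large power of ten, $\ell\ge10^4r$ and $0<t\le1$. There are random variables $Z_x$, $x\in\mathbb Z^2$, with $Z_x$ depending only on the nodes outside $\Lambda_r(x)$, that have the following properties. Changing the nodes in $\Lambda_r(x)$, or deleting the edges at one of these nodes, changes $\ln(g+t)$ by at most $Z_x$. For $k=1,2$,
\begin{equation}\label{eq:dec}
\sum_x\EE Z_x^k\le e^{Cn(r)}\,\EE\sum_i\Big(\frac{I_i}{g+t}\Big)^k+Ct^{-k}e^{-c\ell}.
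\end{equation}
\end{lemma}

\begin{proof}
Let $d_x$ be the distance from $x$ to the nearer of the midpoints of $S$ and $T$. Call a power of ten $R$ \emph{admissible} for $x$ if $r\le R\le10^{-4}(\ell+d_x)$. Then either $\Lambda_{9R}(x)$ misses $Q$, or it has diameter less than $\operatorname{diam}Q/100$ and contains neither $S$ nor $T$.

\emph{Screening.} Suppose that $R$ is admissible and $\mathcal S(x,R)$ holds. Put $B=\Lambda_{2R}(x)$. We claim that if $\gamma$ is occupied or $\kappa$ is vacant, then $A$ does not depend on the edges contained in $B$. Let $\Gamma$ be the curve in question. It suffices to replace any crossing that meets $B$ by one that avoids $B$.

If $\Gamma$ has the color opposite to the crossing, such a crossing would be trapped inside $\Gamma$. This is impossible, because $S$ and $T$ are too far apart.

If the colors agree, note that $\Gamma\cap Q$ separates the connected sets $Q\cap B$ and $Q\setminus\Lambda_{9R}(x)$ in $Q$. By the Phragm\'en--Brouwer property of a rectangle, a single component $\Gamma_0$ of $\Gamma\cap Q$ separates them. The union of $S$ and the part of the crossing up to its first visit to $B$ is connected and meets both sets, so it meets $\Gamma_0$. The same holds at the end $T$. Rerouting along $\Gamma_0$ proves the claim.

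\emph{One scale.} Let $\mathcal V$ consist of all variables of $\gamma$ and one variable for each edge meeting $\kappa$. Then $|\mathcal V|\le4n(R)$. Put $K=\lambda^{-4n(R)}$. Consider the probability of $A$ given that the variables of $\gamma$ equal $1$, and its probability given that those chosen for $\kappa$ equal $0$. Call the larger one $g^+$ and the smaller one $g^-$. By screening and Lemma~\ref{lem:shield}(a), they depend only on the nodes outside $\Lambda_R(x)$.

The event $A$ is monotone, and each conditioning has probability at least $1/K$. Hence $g$ lies in $[\max(g^-,g^+/K),g^+]$, both before and after any change of the stated kind. So $\ln(g+t)$ changes by at most
\[
Z_{x,R}=K\,\frac{g^+-g^-}{g^++t}.
\]
Flipping the variables of $\mathcal V$ one at a time gives $g^+-g^-\le K\sum_{i\in\mathcal V}I_i$. Also $g^+\ge g$, and a given variable belongs to $\mathcal V$ for at most $(17R)^2$ values of $x$. Summing over the $x$ for which $R$ is admissible,
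\begin{equation}\label{eq:onescale}
\sum_x\EE\big[Z_{x,R}^k;\mathcal S(x,R)\big]\le e^{Cn(R)}\,\EE\sum_i\Big(\frac{I_i}{g+t}\Big)^k .
\end{equation}

\emph{All scales.} Let $Z_x=Z_{x,R}$ for the smallest admissible $R$ at which $\mathcal S(x,R)$ holds. If there is none, let $Z_x=1/t$. The latter case has probability at most $e^{-c(\ell+d_x)}$, which gives the last term of Eq.~\eqref{eq:dec}.

If a scale $R>r$ is selected, then $\mathcal S(x,R/10)$ fails. This event depends only on the nodes in $\Lambda_R(x)$, so it is independent of $Z_{x,R}$ and $\mathcal S(x,R)$. The contribution \eqref{eq:onescale} of scale $R$ is therefore multiplied by $\PP(\mathcal S(0,R/10)^c)$. Since $n(R)\le20\,n(R/10)$, Lemma~\ref{lem:shield} gives $\sum_{R>r}e^{Cn(R)}\PP(\mathcal S(0,R/10)^c)\le1$ for large $r$.
\end{proof}

\textit{A substitute for the FKG inequality.} We use the standard level-one inequality \cite{Tal}
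\begin{equation}\label{eq:level}
V:=\sum_iI_i^2\le Cg^2\ln(1/g).
\end{equation}
To recall its proof, let $X=\pm\sum_iI_i(\omega_i-\EE\omega_i)$, with the plus sign if $A$ is increasing. Then $\EE^\eta[X;A]\ge\lambda^2V$. Jensen's inequality and Hoeffding's lemma give $u\,\EE^\eta[X|A]\le\ln(1/g)+u^2V/8$ for all $u>0$. Optimizing over $u$ yields Eq.~\eqref{eq:level}.

As in Ref.~\cite{AGMT}, we control the dependence on $\eta$ by the Efron--Stein inequality. Applied to the independent contents of the cells, it gives
\begin{equation}\label{eq:ES}
\Var\ln(g+t)\le\sum_x\EE Z_x^2 .
\end{equation}

\begin{lemma}\label{lem:fkg}
For all $b,\epsilon>0$ there are $\psi>0$ and $\ell_*$ such that $\PP(A)\ge b$ and $\ell\ge\ell_*$ imply $\PP(g<\psi)\le\epsilon$.

Consequently, consider $m$ such events of sufficiently large size, all increasing or all decreasing, each of probability at least $b$. They occur together with probability at least $c(b,m)>0$.
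\end{lemma}

\begin{proof}
Fix $r$. Equations \eqref{eq:dec}, \eqref{eq:level} and \eqref{eq:ES} give
\[
\Var\ln(g+t)\le C\ln(e/t)+Ct^{-2}e^{-c\ell}.
\]
We have $\PP(g\ge b/2)\ge b/2$. If also $\PP(g<t)>\epsilon$, where $t<b/4$, then the variance is at least $(b\epsilon/2)\ln^2(b/4t)$. This is impossible when $t$ is chosen small and then $\ell$ large. Take $\psi=t$.

For the second statement take $\epsilon=1/(2m)$ and apply Harris's inequality to the product measure $\PP^\eta$. The result is $c=\psi^m/2$.
\end{proof}

\subsection{Results for the critical point}

We now consider pure bond or site percolation on the GG or the DT.

\textit{A finite-size criterion.} The following is the usual Peierls argument.

\begin{lemma}\label{lem:fsc}
There are $\delta\in(0,1)$ and $L_0$ with the following property. If $f_p^\sigma(L,4L)<\delta$ for some $L\ge L_0$, then for all $m$ a $\sigma$-path joins $\Lambda_L$ to $\partial\Lambda_{mL}$ with probability at most $Ce^{-cm}$. The constants do not depend on $p$ or $L$.
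\end{lemma}

\begin{proof}
For $y\in2L\mathbb Z^2$, call $\Lambda_L(y)$ bad if a $\sigma$-path joins it to $\partial\Lambda_{2L}(y)$, or if $\eta$ is not $L/5$-dense near $\Lambda_{2L}(y)$. For large $L_0$ this has probability at most $5\delta$. Boxes whose centers agree modulo $6L$ are independent. For $m\ge6$, a path as in the statement yields a self-avoiding chain of $j=\lfloor m/2\rfloor$ touching bad boxes starting at the origin. The probability of such a chain is at most $8^j(5\delta)^{j/9}$. Choose $\delta$ small.
\end{proof}

Call $\sigma$ \emph{subcritical} at $p$ if the hypothesis of Lemma~\ref{lem:fsc} holds. This is an open condition, monotone in $p$. It implies $f_p^\sigma(L,L)\to0$, so by Eq.~\eqref{eq:dual} it cannot hold for both colors. The occupied color is subcritical at $p=0$. The vacant color is subcritical at $p=1$: cover the left side of a $10R\times40R$ rectangle by boundedly many boxes $\Lambda_R(x)$ and use Lemma~\ref{lem:shield}(b).

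Hence the values of $p$ at which neither color is subcritical form a nonempty interval $[p_-,p_+]\subset(0,1)$. On this interval,
\begin{equation}\label{eq:easy}
f_p^\sigma(L,4L)\ge\delta\qquad\text{for both colors and all }L\ge L_0 .
\end{equation}

\textit{Percolation probability.} The next lemma passes from short crossings to long ones. Its first step adapts a construction of Tassion \cite{T}. The remaining steps follow both colors at once, since we do not know in advance which color crosses squares with probability bounded below.

\begin{lemma}\label{lem:rsw}
For $p\in[p_-,p_+]$, both colors and every $\rho>0$, we have $\liminf_{L\to\infty}f_p^\sigma(\rho L,L)>0$.
\end{lemma}

\begin{proof}
Fix $p$. Put $L_k=8^k$ and $\phi_k^\sigma=f^\sigma(4L_k,L_k)$. All scales below are taken sufficiently large. Lemma~\ref{lem:fkg} gives two standard gluing statements.
\begin{enumerate}
\item[(G1)] If $f^\sigma(6h/5,h)\ge b$, then $f^\sigma(\rho h,h)\ge c(b,\rho)$. Indeed, chain rectangles that overlap in squares, and cross these squares vertically.
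\item[(G2)] Suppose $\phi_k^\sigma\ge b$ for $m$ indices $k\ge k_0$. With probability at least $1-(1-c(b))^m-o(1)$ as $k_0\to\infty$, one of the corresponding annuli between $\partial\Lambda_{L_k}$ and $\partial\Lambda_{2L_k}$ contains a $\sigma$-circuit around the origin. Indeed, four crossings make a circuit, and by locality the annuli are independent up to an error $o(1)$.
\end{enumerate}

\emph{Step 1: a dichotomy.} Let $D=64^5$. Choose a power of ten $\ell_0$ so large that $\PP(\mathcal S(0,\ell_0))\ge9/10$, and that Lemma~\ref{lem:fkg} applies from size $\ell_0$ on with $b=\delta/(48D)$ and $\epsilon=1/10$.

Let $H_k^\sigma(\alpha)$ be the probability of a $\sigma$-path in $[0,4L_k]\times[-3L_k,3L_k]$ from $\{0\}\times[-\alpha,\alpha]$ to the top, bottom or right side. A union bound in Eq.~\eqref{eq:easy} gives $H_k^\sigma(L_k/2)\ge\delta/16$. Let $\alpha_k^\sigma$ be the largest integer $\alpha\in[\ell_0,L_k/2]$ with $H_k^\sigma(\alpha)\le1/4$, or $\ell_0$ if there is none. It is nondecreasing in $k$. We claim that, for some $c_1>0$,
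\begin{equation}\label{eq:dich}
f^\sigma(4L_k,4L_k)\ge\tfrac12\quad\text{and}\quad\alpha_{k+1}^\sigma<D\alpha_k^\sigma\qquad\Longrightarrow\qquad\phi_{k+2}^\sigma\ge c_1 .
\end{equation}

Write $L=L_{k+1}$, $\alpha=\alpha_k^\sigma$ and $\alpha'=\min(\alpha_{k+1}^\sigma+1,L/2)$. Then $\alpha\le\alpha'\le D\alpha$ and $H_{k+1}^\sigma(\alpha')\ge\delta/16$. So there is a segment $J=\{0\}\times[y-\alpha,y+\alpha]$ with $|y|\le L/2$ that is joined to one specified side of $[0,4L]\times[-3L,3L]$ with probability at least $\delta/(48D)$. Call such a path an arm.

Suppose first that $\alpha>\ell_0$, so that $H_k^\sigma(\alpha)\le1/4$. The square $[0,L/2]\times[y-L/4,y+L/4]$ has side $4L_k$. It is crossed from left to right with probability at least $1/2$, but from $J$ with probability at most $1/4$. By symmetry it is crossed from above $J$ with probability at least $1/8$. The four mirror images of this event, together with a vertical crossing, produce a connected set in the square. This set touches the left side above and below $J$, and the right side above and below the mirror image of $J$. Every arm must meet it.

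If the specified side is the right one, take the arm event and its mirror image in the vertical midline of the square. Together with the connected set they give a crossing of a $7.5L\times6L$ rectangle in the long direction. Otherwise reflect in the horizontal midline. This gives a vertical crossing of a rectangle of width $4L$ and height at least $5L$. Seven crossing events are involved. With probability at least $3/10$, each has $\PP^\eta$-probability at least $\psi$, so by Harris's inequality they occur together with probability bounded below.

If $\alpha=\ell_0$, replace the connected set by the curve $\gamma$ or $\kappa$ of $\mathcal S((0,y),\ell_0)$. On that event the curve has color $\sigma$ with $\PP^\eta$-probability bounded below. Reflect in the coordinate lines through $(0,y)$. The first rectangle becomes $8L\times6L$, and the second has width at most $4L+8\ell_0\le25L/6$.

In all cases $f^\sigma(6h/5,h)\ge c$ for $h=6L$ or $h=25L/6$. Now (G1) proves Eq.~\eqref{eq:dich}.

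\emph{Step 2: from one color to the other.} We use the following \emph{chain}. Let $S,T$ be segments on the left and right sides of $[0,L]\times[0,4L]$. Take the crossing event between them and its $19$ successive reflections in vertical lines. Surround each of the $19$ segments where consecutive copies meet by a circuit of the same color, lying within sup-distance $L/8$ of the midpoint of that segment. The union contains a long crossing of a $20L\times5L$ rectangle.

Call $k$ \emph{good} for $\sigma$ if $\phi_{k+2}^\sigma\ge c_1$. Put $\epsilon=\delta/40$. Fix $m$ so large that (G2), with $b=c_1$, gives probability above $1-\epsilon$. Divide the indices into blocks of $4m$ consecutive values. A block is \emph{rich} if at least $2m$ of its indices are good for some color, and \emph{poor} otherwise.

Consider a rich block starting at $k_0$. At least $m$ of its indices are good for the same color $\sigma$. Take $L=L_{k_0+4m+3}$, and divide the vertical sides of $[0,L]\times[0,4L]$ into segments of length $L_{k_0}$. If some left segment were joined to some right segment with probability above $1-\epsilon$, the chain and a union bound would give $f^\sigma(20L,5L)>1-39\epsilon$. This contradicts Eqs.~\eqref{eq:dual} and \eqref{eq:easy}.

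So each of these boundedly many connections fails with probability at least $\epsilon$. By Lemma~\ref{lem:fkg} they all fail with probability bounded below, and hence $\phi_{k_0+4m+3}^{\bar\sigma}\ge c$. Thus there is $c_2>0$ such that each rich block supplies, for \emph{each} color $\sigma$, an index $j$ in the same or the next block with $\phi_j^\sigma\ge c_2$.

\emph{Step 3: rich blocks have bounded gaps.} Put
\[
\Pi_k=\alpha_k^{\rm occ}\alpha_k^{\rm vac}/L_k^2\le1 .
\]
Always $\Pi_{k+1}\ge\Pi_k/64$. One of the colors satisfies the first condition in Eq.~\eqref{eq:dich}. So $\Pi_{k+1}\ge D\,\Pi_k/64$ whenever $k$ is good for neither color. Consequently $\Pi$ is multiplied by at least $64^{6m}$ across a poor block, and by at least $64^{-4m}$ across any block.

Consider $2M$ consecutive blocks, running from $k_0$ to $k_1=k_0+8mM$. If at least $M$ of them are poor, then $\Pi_{k_1}\ge\Pi_{k_0}$. Otherwise, each color has at least $M/2$ indices $j\in[k_0,k_1)$ with $\phi_j^\sigma\ge c_2$. Circuits of one color block arms of the other. So for a large fixed $M$, (G2) gives $H_{k_1}^\sigma(L_{k_0})\le1/4$ for both colors, whence $\Pi_{k_1}\ge64^{-8mM}$.

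By induction, $\Pi$ is bounded away from zero. Since $\Pi\le1$, runs of poor blocks have bounded length.

\emph{Step 4: all scales.} For each color and all large $L$ there is now an index $j$ with $\phi_j^\sigma\ge c_2$ and $16L_j\le L\le CL_j$. By Eq.~\eqref{eq:easy}, some pair of segments of length $L_j$ is joined across $[0,L]\times[0,4L]$ with probability at least $c$. Form the chain, using four crossings at scale $L_j$ for each circuit. Lemma~\ref{lem:fkg} gives $f^\sigma(20L,5L)\ge c$, and (G1) completes the proof.
\end{proof}

\textit{Critical window and order parameter.}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $Q$ be a rectangle with a corner at the origin and sides between $L$ and $4L$, where $L$ is large. Let $A$ be the event of an occupied left-right crossing of $Q$, and $g(p)=\PP_p^\eta(A)$.

Take a lattice point $y$ within distance $1$ of $Q$. Consider the annuli between $\partial\Lambda_{L_k}(y)$ and $\partial\Lambda_{2L_k}(y)$ with $L^{1/4}\le L_k\le L^{1/2}/2$. Their number $m$ is at least $(\ln L)/10$. Call an annulus \emph{favorable} if $\eta$ is $L^{1/5}$-dense near it and it contains a vacant circuit around $y$ with $\PP_{p_+}^\eta$-probability at least $\psi$. By locality these events are independent, and distinct favorable annuli involve disjoint sets of variables.

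By Lemmas~\ref{lem:fkg} and \ref{lem:rsw}, for any $\epsilon$ we can choose $\psi>0$ such that each annulus is favorable with probability at least $1-\epsilon$. For small $\epsilon$, the probability that half of them are unfavorable is at most $2^m\epsilon^{m/2}\le L^{-4}$. The same argument applies to occupied circuits at $p_-$.

Hence the following holds outside a set of instances of probability at most $1/L$. All edges meeting $Q$ are shorter than $4L^{1/5}$. For every $y$ as above,
\begin{equation}\label{eq:arm}
\PP_p^\eta\big(\text{a $\sigma$-path joins }\Lambda_{L^{1/4}}(y)\text{ to }\partial\Lambda_{L^{1/2}}(y)\big)\le(1-\psi)^{m/2}\le L^{-c}.
\end{equation}
By monotonicity, this holds for occupied paths at all $p\le p_+$ and for vacant paths at all $p\ge p_-$.

Fix such an instance. For $p\le p_+$, decide $A$ by exploring the occupied components in $Q$ that touch a uniformly chosen vertical line. For $p\ge p_-$, explore instead the vacant components that touch a uniformly chosen horizontal line. An edge is examined only if it touches the line or the closure of one of these components. By Eq.~\eqref{eq:arm}, each variable is examined with probability at most $L^{-c}+CL^{-1/2}\le L^{-a}$, for some $a\in(0,1/2)$.

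The OSSS inequality \cite{OSSS} states that $g(1-g)\le\sum_i\delta_iI_i$ if an algorithm deciding $A$ examines $\omega_i$ with probability $\delta_i$. Using it with Russo's formula, as in Ref.~\cite{DRT}, we get
\[
g'(p)\ge L^a\,g(p)\big(1-g(p)\big),\qquad0<p<1 .
\]
Let $p_0\in[p_-,p_+]$. By Lemmas~\ref{lem:fkg} and \ref{lem:rsw}, $\ln[g(p_0)/(1-g(p_0))]$ is bounded in probability as $L\to\infty$. Integrating, we find for each $\epsilon>0$ a constant $C_\epsilon$ such that, for large $L$,
\begin{equation}\label{eq:window}
\PP_p(A)<\epsilon\ \text{ if }p\le p_0-C_\epsilon L^{-a},\qquad
\PP_p(A)>1-\epsilon\ \text{ if }p\ge p_0+C_\epsilon L^{-a}.
\end{equation}

Take $\epsilon=\delta$ and rectangles of shape $L\times4L$ and $4L\times L$. For every $p\ne p_0$, one color then satisfies the hypothesis of Lemma~\ref{lem:fsc} at a scale $L(p)\le C|p-p_0|^{-1/a}$. Therefore $p_-=p_+=p_0$, and (iii) holds with $p_0$ in place of $p_c$.

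For $p>p_0$, consider the rectangles with a corner at the origin and sides $2^jL(p)$ and $2^{j+1}L(p)$, alternately horizontal and vertical. By Lemma~\ref{lem:fsc}, the $j$th one lacks a long occupied crossing with probability at most $C2^je^{-c2^j}$. So with probability at least $1/2$ all these crossings exist from some fixed $j$ on. They form an unbounded cluster meeting $\Lambda_{CL(p)}$. Thus $\theta(p)\ge cL(p)^{-2}$, and $p_0=p_c$.

This proves (iii) and the lower bound in (ii). Statement (i) follows from Lemma~\ref{lem:rsw} and Eq.~\eqref{eq:dual}, and (iv) from Eq.~\eqref{eq:window}. Equation~\eqref{eq:arm} gives $\pi_{p_c}(L)\le CL^{-a}$. The monotone coupling gives $\theta(p)\le\pi_{p_c}(L)+CL^2(p-p_c)$, and the choice $L=(p-p_c)^{-1/3}$ completes (ii).

For (v) we use the level-one case of the argument of Schramm and Steif \cite{SS}. With $V=\sum_iI_i^2$ and $p=p_c$,
\[
p(1-p)V=\EE^\eta\Big[\mathbf 1_A\sum_{i\ \rm examined}I_i(\omega_i-p)\Big]\le\sqrt{L^{-a}V},
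\]
because the terms of the sum are orthogonal. So $V\le CL^{-a}$ outside the exceptional instances. On those, $V\le C$ by Eq.~\eqref{eq:level}. Equations \eqref{eq:dec} and \eqref{eq:ES} with $t=1$ now give $\Var g\le4\Var\ln(g+1)\le CL^{-a}$.
\end{proof}

\subsection{Results for the ordering of the thresholds}

We return to the general model. Let $A$ be the event of an occupied left-right crossing of $Q=[0,L]\times[0,4L]$, with $L$ an integer, and let $F=\PP(A)$. A path from $\Lambda_L$ to $\partial\Lambda_{2L}$ crosses one of four copies of $Q$. So $F\to0$ implies $\theta=0$, on any of the three graphs. Below, $o(1)$ refers to $L\to\infty$ and is uniform for parameters in $[\lambda,1-\lambda]$.

\textit{Cut nodes.} Call an edge \emph{relevant} if its intersection with the strip $[0,L]\times\mathbb R$ lies in $Q$. Then $A$ occurs exactly when a self-avoiding path of open relevant edges leads from a node left of the strip to a node right of it. From now on a crossing means such a path.

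On $A$, a \emph{cut node} or \emph{cut edge} is one that lies on every crossing. Let $N$ and $N'$ be their numbers, both zero off $A$. The inner nodes of a crossing with the fewest edges lie in $Q$, so $N'\le N\le|\eta\cap Q|+2$. A pivotal variable of value $1$ belongs to a cut node or a cut edge. Hence
\begin{equation}\label{eq:total}
\lambda\sum_iI_i\le3\,\EE^\eta N .
\end{equation}
In particular, Russo's formula may be averaged over $\eta$.

\textit{Insertions.} We need two local changes of the node set. In both, $u$ and $w$ are neighbors of a node $v$ in $G'$.

\begin{lemma}\label{lem:ins}
Almost surely, each of the following can be achieved by a set of insertions of positive Lebesgue measure. The new nodes lie in the cell of $v$, and they destroy only edges incident to $v$, in $G$ as well as in $G'$.
\begin{enumerate}
\item[(A)] One node $z$ is inserted. Afterwards $uv$ and $vw$ still belong to $G'$, and $uv\notin G$. Here $w=u$ is allowed.
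\item[(B)] For $G'={\rm GG}$ and $w\ne u$, two nodes $z,z'$ are inserted. Afterwards $uv$, $vz$, $vz'$, $zz'$ and $zw$ are edges, and $vw$ is not. The triangle $vzw$ contains no lattice point.
\end{enumerate}
\end{lemma}

\begin{proof}
By general position, every edge not incident to $v$ has an empty test region whose closure misses $v$. By locality only finitely many of these regions come near $v$. So insertions close enough to $v$ leave those edges intact. It remains to exhibit such insertions that satisfy the other conditions strictly.

(A) for $G'={\rm GG}$. Choose a unit vector $\nu\perp u-v$, with $\nu\cdot(w-v)<0$ if $w\ne u$. Near $v$, the lune of $uv$ coincides with the disc of radius $|u-v|$ about $u$. So the part of the lune outside the closed Gabriel disc of $uv$ is an open set that approaches $v$ in direction $\nu$. Its points in that direction close to $v$ also avoid the Gabriel disc of $vw$.

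(A) for $G'={\rm DT}$. The centers of the empty discs through the ends of a Delaunay edge fill a segment of positive length. Choose an empty disc for $vw$ whose center $m_w$ is off the line $uv$. Choose $\nu\perp u-v$ with $\nu\cdot(m_w-v)<0$.

If $uv\in{\rm GG}$, choose an empty disc for $uv$ whose center $m_u$ is the midpoint of $uv$ displaced slightly in direction $-\nu$. Tilt $\nu$ slightly towards $u$. The resulting vector $\nu'$ satisfies
\[
\nu'\cdot(u-v)>0,\qquad\nu'\cdot(m_u-v)<0,\qquad\nu'\cdot(m_w-v)<0 .
\]
For small $\epsilon$, the point $z=v+\epsilon\nu'$ lies in the Gabriel disc of $uv$ and outside both chosen discs. If $uv\notin{\rm GG}$, choose empty discs for $uv$ and $vw$ that are not tangent at $v$, and take $z$ near $v$ outside both.

(B) Choose orthonormal vectors $e_1,e_2$ such that $u-v$ and $w-v$ point along $-e_1\sin\varphi+e_2\cos\varphi$ and $e_1\sin\varphi+e_2\cos\varphi$, where $0<\varphi<\pi/2$. Put
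\[
z=v+\epsilon e_1,\qquad z'=v+\epsilon(e_1-\sqrt3\,e_2)/2 .
\]
For small $\epsilon$ the sides of the equilateral triangle $vzz'$ are Gabriel edges. Both $z-v$ and $z'-v$ make obtuse angles with $u-v$, so $uv$ survives. Both $v-z$ and $z'-z$ make obtuse angles with $w-z$, so $zw$ is an edge. Finally, $z$ lies in the Gabriel disc of $vw$, and the thin triangle $vzw$ misses the lattice.
\end{proof}

\textit{Cut nodes in regular cells.} Call the cell of $x$ \emph{regular} if
\begin{enumerate}
\item[(1)] $\eta$ is $r/100$-dense near $\Lambda_{r/2}(x)$;
\item[(2)] $\Lambda_r(x)$ contains at most $M$ nodes;
\item[(3)] for every node $v$ in the cell and all $u,w$, the sets in Lemma~\ref{lem:ins} have measure at least $1/M$.
\end{enumerate}
By locality, regularity depends only on the nodes in $\Lambda_r(x)$. Given $r$, choose $M$ so large that a cell is irregular with probability at most $Ce^{-cr^2}$. Let $N_{\rm reg}$ count the cut nodes in regular cells.

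The probability $\PP^\eta(v\text{ is a cut node})$ is the decrease of $g$ when the edges at $v$ are deleted. For $v$ in the cell of $x$, Lemma~\ref{lem:dec} with $t=1$ bounds it by $2Z_x$. The variable $Z_x$ is independent of the nodes in $\Lambda_r(x)$, and the number of nodes in a cell has second moment $2$. By Cauchy--Schwarz and Eqs.~\eqref{eq:dec} and \eqref{eq:total},
\[
\EE(N-N_{\rm reg})\le Ce^{-cr^2}\sum_x\EE Z_x\le Ce^{-cr^2+Cn(r)}\,\EE N+o(1).
\]
Since $n(r)=o(r^2)$, we can fix $r$, and then $M$, such that
\begin{equation}\label{eq:reg}
\EE N\le2\,\EE N_{\rm reg}+o(1).
\end{equation}

Let $E_{uvw}$ be the event that the open relevant edges at $v$ are exactly $uv$ and $vw$, and that they are cut edges. Again $w=u$ is allowed. For $v$ in a regular cell,
\begin{equation}\label{eq:reduce}
\PP^\eta(v\text{ is a cut node})\le\lambda^{-M}\sum_{u,w}\PP^\eta(E_{uvw}).
\end{equation}
To see this, take a crossing with the fewest edges, and let $u,w$ be the neighbors of $v$ on it. Put $w=u$ if $v$ is an end. Close every other open relevant edge $vy$ by setting its edge variable to $0$ or, if there are no edge variables, the variable of $y$. By minimality $y$ is not on the crossing, so the crossing survives. Every remaining crossing passes through $v$ and hence uses $uv$ and $vw$. The modification is confined to a fixed set of at most $M$ variables, which gives Eq.~\eqref{eq:reduce}.

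\begin{proof}[Proof of Theorem~\ref{thm:strict}]
\emph{Strict containment.} Let $(G,G')$ be $({\rm GG},{\rm DT})$ or $({\rm RNG},{\rm GG})$. Consider bond or site percolation on $G'$ with parameter $p$, and switches of mean $s$. Then $F(p,0)$ refers to percolation on $G$, and $F(p,1)$ to percolation on $G'$.

Let $v$ lie in a regular cell, and suppose that $E_{uvw}$ occurs. Insert $z$ as in Lemma~\ref{lem:ins}(A), keeping the values of all surviving variables. Close the edges at $z$, and set the newly created switches of old edges to $1$. This prescribes at most $2M$ new variables. The set of open relevant edges is unchanged, and $uv$ now carries a pivotal switch.

Let $W(\eta,v)$ be the sum of the influences of the switches at $v$. Equation~\eqref{eq:reduce} and regularity give
\[
\PP^\eta(v\text{ is a cut node})\le C\int_{\text{cell of }v}W(\eta\cup\{z\},v)\,dz .
\]
Sum over the nodes $v$ in regular cells, and apply the Mecke formula to $z$. After the insertion the cell has at most $M+1$ nodes, so for each $v$ at most $M$ nodes can play the role of $z$. Thus
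\[
\EE N_{\rm reg}\le C\,\EE\sum_vW(\eta,v)=2C\,\partial_sF .
\]
With Eqs.~\eqref{eq:total} and \eqref{eq:reg} we obtain $\partial_pF\le C\,\partial_sF+o(1)$.

Let $p'\in(0,1)$ be the threshold of $G'$, and let $\epsilon>0$ be small. Integrating along the segment from $(p'+\epsilon,1/4)$ to $(p'-\epsilon,3/4)$ gives
\[
F(p'+\epsilon,0)\le F(p'+\epsilon,\tfrac14)\le F(p'-\epsilon,\tfrac34)+o(1)\le F(p'-\epsilon,1)+o(1).
\]
The right side tends to zero by Theorem~\ref{thm:crit}(iii) for $G'$. Hence the threshold of $G$ is at least $p'+\epsilon$.

\emph{Bond versus site.} On the GG, use node variables of mean $p$ and edge variables of mean $q$, without switches. Russo's formula gives
\[
p\,\partial_pF=\EE N,\qquad q\,\partial_qF=\EE N' .
\]
The cut nodes and cut edges form a disjoint union of $N-N'$ paths, some of which may be single nodes. So the number $N''$ of cut nodes incident to at most one cut edge satisfies $N''\le2(N-N')$.

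On $E_{uvu}$, the node $v$ is counted by $N''$. On $E_{uvw}$ with $w\ne u$, the node $v$ lies in $Q$, and we insert $z,z'$ as in Lemma~\ref{lem:ins}(B). Open both nodes, the triangle $vzz'$ and the edge $zw$, and close all other new edges. The opened edges are relevant, because $z$ and $z'$ lie in the cell of $v$ and the triangle $vzw$ contains no corner of $Q$. Now $v$ is a cut node whose only cut edge is $uv$.

The Mecke formula for two points gives $\EE N_{\rm reg}\le C\,\EE N''$, as before. By Eq.~\eqref{eq:reg}, there is therefore $c>0$ with
\begin{equation}\label{eq:sb}
q\,\partial_qF\le(1-c)\,p\,\partial_pF+o(1).
\end{equation}

Since $N'\le N$ for all parameters, $F$ is nondecreasing in $p$ along each curve $pq={\rm const}$. This is Hammersley's inequality \cite{H}. By Eq.~\eqref{eq:sb}, $F$ is also nondecreasing, up to $o(1)$, along the curves $\tau\mapsto(pe^\tau,qe^{-(1+c)\tau})$ inside $[\lambda,1-\lambda]^2$. Hence, for a small fixed $\tau>0$ and all $b$ near $p_{c,\rm bond}^{\rm GG}$,
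\[
F(b,1)\le F(\sqrt b,\sqrt b)\le F\big(\sqrt b\,e^\tau,\sqrt b\,e^{-(1+c)\tau}\big)+o(1)\le F(1,be^{-c\tau})+o(1).
\]
Choose $b$ with $be^{-c\tau}<p_{c,\rm bond}^{\rm GG}<b$. The right side tends to zero by Theorem~\ref{thm:crit}(iii), so $p_{c,\rm site}^{\rm GG}\ge b$.
\end{proof}

\section{Summary}
\label{sect:sum}

We have shown that the containment principle is strict along ${\rm RNG}\subset{\rm GG}\subset{\rm DT}$, for bond and for site percolation, and that
\[
p_{c,\rm site}^{\rm GG}>\max\big(\tfrac12,\;p_{c,\rm bond}^{\rm GG}\big).
\]
Both transitions on the GG are sharp and continuous. At the threshold, crossing probabilities are nondegenerate at all large scales, and their fluctuations between instances vanish polynomially. The order parameter lies between two powers of $p-p_c$, and finite-size estimates of $p_c$ converge at a polynomial rate.

These results put the qualitative picture behind Ref.~\cite{N} on a rigorous footing. The gaps in Theorem~\ref{thm:strict} and the exponent $a$ are not evaluated, so the theorems do not add digits to the numerical thresholds. Proving the exact exponents $\nu=4/3$, $\beta=5/36$ and $\gamma=43/18$ for the GG remains open.

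\end{document}
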